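# Sharp rates and escape of mass for rare events of the Liverani–Saussol–Vaienti map

Claude

*Autonomous unpublished manuscript*

**Abstract.** Abadi, Freitas and Freitas studied observables of the intermittent map $T_\alpha$ that are maximised at the neutral fixed point and at one other point $\zeta$. For $\alpha<\sqrt5-2$ they proved a compound Poisson limit whose mean cluster size is not the reciprocal of the extremal index. For every $\alpha\in(0,1)$ we approximate the whole exceedance sequence in total variation. For eventually periodic $\zeta$ the exact order of the error is $n^{-\alpha/(1-\alpha)}$ if $\alpha<1/2$, $n^{-1}\log n$ if $\alpha=1/2$, and $n^{-(1-\alpha)/\alpha}$ if $\alpha>1/2$. For $\alpha\ne1/2$ the same holds for almost every $\zeta$. We compute the leading correction to the law of the number of exceedances. We also prove a uniform large deviation formula that accounts for all the mass lost in the limit.

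## 1. Introduction

### 1.1 Setting

Fix $\alpha\in(0,1)$ and let
$$T(x)=x(1+2^\alpha x^\alpha)\ \text{ on }[0,\tfrac12),\qquad T(x)=2x-1\ \text{ on }Y=[\tfrac12,1].$$
Let $\mu=h\,dx$ be the absolutely continuous invariant probability. Put
$$\sigma=\frac{1-\alpha}{\alpha},\qquad b=\frac{h(1/2)}{4\sigma\alpha^{1/\alpha}}.$$

Call $\zeta\in(\frac12,1]$ *admissible* if its orbit does not contain $0$. If $\zeta$ has prime period $p$, put $q=1/(T^p)'(\zeta)\le\frac12$. If $\zeta$ is not periodic, put $p=1$ and $q=0$.

The rare events are $U_n=I_n\cup B_n$, where $I_n=[0,y_n)$ and $B_n\subset Y$ is an interval containing a fixed admissible point $\zeta$. We assume
$$n\mu(I_n)\to\tau_0\ge0,\qquad n\mu(B_n)\to\tau_1>0 .$$
By convention, $\tau_0=0$ means $I_n=\emptyset$. We study, under $\mu$,
$$\xi_n=(1_{U_n}\circ T^j)_{0\le j<n},\qquad N_n=\sum_{j<n}1_{U_n}\circ T^j .$$
If $U_n$ is the set where an observable exceeds a level $u_n$, then $\{N_n=0\}$ is the event that the maximum of the first $n$ observations is at most $u_n$.

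### 1.2 Previous results

The main theorems of Abadi, Freitas and Freitas [1] treat $\tau_0=\tau_1$ and $\alpha<\sqrt5-2$. They show that the exceedance point process converges weakly to a compound Poisson process with intensity $(1-q)\tau_1$ and cluster law $(1-q)q^{k-1}$. The extremal index is then $(1-q)/2$, although the mean cluster size is $1/(1-q)$.

For a single centre $\zeta\neq0$, weak convergence for all $\alpha\in(0,1)$ is due to Freitas, Freitas, Todd and Vaienti [2, Theorem 1]. With a union bound for visits to $I_n$, their theorem already removes the restriction on $\alpha$ from the weak convergence in [1]. I do not claim that extension as new. Related limit laws, including laws for larger neighbourhoods of a neutral fixed point, are due to Zweimüller [3], Bansard-Tresse and Freitas [4], and Wang [5].

Upper bounds on the speed of convergence in laws of rare events appear in [6, 7, 8]. Bunimovich and Su [9] obtain total variation bounds of the form $O(r^a)$ for balls of radius $r$ around almost every centre, in hyperbolic systems that include intermittent solenoids. I know of no earlier matching lower bound or correction term for these limit laws for $T$, even when $I_n=\emptyset$.

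### 1.3 New results

Define a Poisson cluster process on $\mathbb Z$ as follows. Independently for each $i\in\mathbb Z$ and $k\ge1$, place a Poisson number of copies of $\{i,i+p,\dots,i+(k-1)p\}$, with mean $\mu(B_n)(1-q)^2q^{k-1}$. Here $0^0=1$. Let $\Xi_n$ be the vector of the numbers of points at $0,\dots,n-1$, and put
$$D_n=d_{TV}(\xi_n,\Xi_n).$$

**Theorem 1.** For every $\alpha\in(0,1)$ and every admissible $\zeta$, $D_n\to0$.

Rescaling time by $1/n$, and applying the theorem to windows of length $Mn$, recovers the weak convergence in [1] for all $\alpha$. The extremal index is $(1-q)\tau_1/(\tau_0+\tau_1)$. In particular, $N_n$ converges in law to the variable $N$ with
$$\mathbb E z^N=e^{s},\qquad s=s(z)=\tau_1\frac{(1-q)(z-1)}{1-qz}.$$

Let $\mathcal F$ be the set of admissible points with finite orbit. For $\zeta\in\mathcal F$, let $\chi>0$ be the Lyapunov exponent of the cycle on which $\zeta$ lands. Put $\kappa=\sigma\tau_0(\tau_0/b)^{1/\sigma}$.

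**Theorem 2 (main theorem).** There is a set $\mathcal G\subset Y$ of full Lebesgue measure, depending only on $\alpha$, with the following property. Assume $n\mu(B_n)=\tau_1+O(1/n)$. Define $\varepsilon_n$ and $\Psi(z)=\sum_k\Psi_kz^k$ by the table.

| Case | Parameters | Centre | $\varepsilon_n$ | $\Psi(z)$ |
|---|---|---|---|---|
| (a) | $\alpha<\frac12$, $\tau_0>0$ | $\mathcal F\cup\mathcal G$ | $n^{-\alpha/(1-\alpha)}$ | $-\kappa e^s$ |
| (b) | $\alpha=\frac12$ | $\mathcal F$ | $n^{-1}\log n$ | $(h(\frac12)-\chi^{-1})s^2e^s$ |
| (c) | $\alpha>\frac12$ | $\mathcal F\cup\mathcal G$ | $n^{-(1-\alpha)/\alpha}$ | $bs^2\int_0^1t^{-\sigma}(1-t)e^{s(1-t)}dt$ |
| (d) | $\alpha<\frac12$, $\tau_0=0$ | $\mathcal F$ | $n^{-1}\log n$ | $-\chi^{-1}s^2e^s$ |

In each case the following hold.

1. For every $k\ge0$,
$$\mu(N_n=k)=\mathbb P(N=k)+\Psi_k\varepsilon_n+o(\varepsilon_n).$$
The correction $\Psi_0$ to the extreme value law is positive in case (c) and negative in the other cases.
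2. $d_{TV}(N_n,N)\sim c\,\varepsilon_n$, where $c=\kappa$ in case (a) and $c=\frac12\sum_k|\Psi_k|$ otherwise.
3. $D_n\asymp\varepsilon_n$.

For the parameters of (b) and (d) and $\zeta\in\mathcal G$, both distances are $O(n^{-1}\log^3n)$.

I do not claim that this last bound is sharp. The observables and levels used in [1] satisfy the hypothesis on $\mu(B_n)$, because $h$ is Lipschitz on $Y$. The periodic and preperiodic centres proposed there lie in $\mathcal F$. Some restriction on $\zeta$ is necessary for any rate; see §7.

We have $\int N_n\,d\mu\to\tau_0+\tau_1$, whereas $\mathbb EN=\tau_1$. The last theorem locates the missing mass, whose escape is discussed informally in [1, §4].

**Theorem 3.** Let $\alpha\in(0,1)$, let $\zeta$ be admissible, and let $\tau_0>0$. Put $k_n=(bn/\tau_0)^{1/\sigma}$. Uniformly for integers $k$ with $\log^2n\le k\le n$,
$$\mu(N_n\ge k)\sim\Theta_n(k):=b\,\frac{k_n+k+\sigma(n-k)}{(k_n+k)^{\sigma+1}} .$$
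Consequently $\sum_{k\ge\log^2n}\mu(N_n\ge k)\to\tau_0$.

For $\alpha<\frac12$ this gives $\mu(N_n\ge xk_n)\sim\kappa n^{-1/\sigma}(1+x)^{-1/\alpha}$ for each $x>0$. For $\alpha>\frac12$ it gives $\mu(N_n=n)\sim\tau_0/n$. In that range the missing mass is carried by samples in which every observation is an exceedance.

**Method.** We use the operator renewal theory of Sarig [10] and Gouëzel [11], which was applied to shrinking targets in [12, 5]. Encoding rare events by a perturbed transfer operator follows [13, 14]. Controlling short returns by averaging over the centre is in the spirit of Collet [15]. The main step here is a reduction to a scalar equation whose error is smaller than the correction term. We work in an algebra of generating functions whose norm controls total variation.

Throughout, $n$ is large and we write $I,B$ for $I_n,B_n$. Constants $C$ may depend on $\alpha$, $\zeta$ and the sequence of targets, but not on $n$ or on time indices. We write $\mu(g)=\int g\,d\mu$.

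## 2. Preliminaries

### 2.1 The first return map

Let $R$ be the first return time to $Y$, let $F=T^R$, and let $R_j=\sum_{i<j}R\circ F^i$. Let $\phi:[0,1]\to[0,\frac12]$ be the left inverse branch of $T$, and put $x_k=\phi^k(1)$. Then $\{R>k\}=[\frac12,\frac12(1+x_k))$ for $k\ge1$.

Let $\mathcal C_j$ be the set of $j$-cylinders of $F$. For $a\in\mathcal C_j$, write $|a|$ for its length, $R_a$ for the value of $R_j$ on $a$, and $\psi_a:Y\to\bar a$ for the inverse branch of $F^j$.

We use the following standard facts [16, 17, 18]:

- $\mu$ is ergodic, and $h$ is positive and locally Lipschitz on $(0,1]$.
- $x_k\sim\frac12(\alpha k)^{-1/\alpha}$.
- $0<\psi_a'\le2^{-j}$ for $a\in\mathcal C_j$, and $\log\psi_a'$ is Lipschitz uniformly in $j$ and $a$.

Hence
$$\mu(R>k)\sim\sigma b\,k^{-\sigma-1},\qquad \rho_m:=\sum_{k>m}\mu(R>k)\sim b\,m^{-\sigma}.\tag{1}$$

Give $BV(Y)$ the algebra norm $\|g\|=\|g\|_\infty+\operatorname{Var}g$, identifying functions that agree almost everywhere. Functions on $Y$ are extended by zero. Put
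$$L_ag=\frac{h\circ\psi_a}{h}\,\psi_a'\cdot g\circ\psi_a .$$
Bounded distortion gives
$$\|L_ag\|\le C|a|\big(\sup\nolimits_a|g|+\operatorname{Var}_ag\big)\le C|a|\,\|g\|.\tag{2}$$

Let $P$ be the transfer operator of $T$ with respect to $\mu$. Define $\mathsf T_mg=1_YP^mg$ on $BV(Y)$ for $m\ge0$, and $\mathsf T_m=0$ for $m<0$. Splitting orbits at their $\ell$-th return to $Y$ gives, for $m,\ell\ge1$,
$$\mathsf T_m=\sum_{1\le j<\ell}\ \sum_{a\in\mathcal C_j,\,R_a=m}L_a+\sum_{a\in\mathcal C_\ell}\mathsf T_{m-R_a}L_a.\tag{3}$$

### 2.2 The renewal theorem

**Gouëzel's theorem** [11, Theorem 1.1]. *Let $\mathsf R_k$, $k\geq1$, be bounded operators on a Banach space with $\sum_{k>m}\|\mathsf R_k\|=O(m^{-1-\sigma})$, where $\sigma>0$. Put $\mathsf R(z)=\sum z^k\mathsf R_k$. Assume that:*

- *$\sum_{m\ge0} z^m\mathsf T_m=(\mathrm{Id}-\mathsf R(z))^{-1}$ for $|z|<1$;*
- *$1$ is a simple isolated eigenvalue of $\mathsf R(1)$, with projection $\Pi$, and $\Pi\mathsf R'(1)\Pi=\bar r\,\Pi$ with $\bar r\ne0$;*
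- *$\mathrm{Id}-\mathsf R(z)$ is invertible for $|z|\le1$, $z\ne1$.*

*Then*
$$\mathsf T_m=\bar r^{-1}\Pi+\bar r^{-2}\sum_{k>m}\sum_{l>k}\Pi\mathsf R_l\Pi+E_m,$$
*where $\|E_m\|$ is $O(m^{-1-\sigma})$ if $\sigma>1$, $O(m^{-2}\log m)$ if $\sigma=1$, and $O(m^{-2\sigma})$ if $\sigma<1$.*

We check the hypotheses on $BV(Y)$ for $\mathsf R_k=L_{\{R=k\}}$. The tail bound follows from (1) and (2). The renewal equation is (3) with $\ell=1$.

Summing (2) over $\mathcal C_j$ gives
$$\|\mathsf R(z)^jg\|\le C|z|^j(2^{-j}\|g\|+\|g\|_1)\qquad(|z|\le1).$$
So the spectral radius is less than $1$ when $|z|<1$. By Hennion's theorem [19], the essential spectral radius is at most $\frac12$ when $|z|=1$.

Suppose $|z|=1$ and $\mathsf R(z)g=g\neq0$. The operator $\mathsf R(z)$ is the $L^2(\mu|_Y)$-adjoint of the isometry $g\mapsto\bar z^Rg\circ F$, so $g\circ F=z^Rg$. By ergodicity, $|g|$ is a nonzero constant. Near $1$ we have $R=1$ and $F(x)=2x-1$, so letting $x\uparrow1$ gives $z=1$. Then $g$ is constant. Power boundedness excludes Jordan blocks.

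Finally, $\Pi g=\mu(g)/\mu(Y)$, and $\bar r=1/\mu(Y)$ by Kac's formula. The theorem therefore gives, for all $m\in\mathbb Z$,
$$\mathsf T_mg=u_m\,\mu(g)1_Y+E_mg,\qquad \sum_{m\le n}\|E_m\|\le Cn\beta_n,\qquad \beta_n:=n^{-1}+n^{-2\sigma}\log n.\tag{4}$$
Here $u_m=1+\rho_m$ for $m\ge0$, while $u_m=0$ and $E_m=0$ for $m<0$. In particular $\sup_m\|\mathsf T_m\|<\infty$. The sequence $(u_m)$ has bounded variation on $\mathbb Z$, so
$$\sum_{m\in\mathbb Z}|u_{m-k}-u_{m-d}|\le C|k-d|.\tag{5}$$

### 2.3 Entrances to the neutral target

For $k\ge1$ put
$$I^{(k)}=\phi^{k-1}(I),\qquad A^{(k)}=Y\cap T^{-1}I^{(k)},\qquad A=A^{(1)} .$$
Thus $I^{(k)}$ is the set of points that lie in $I$ at times $0,\dots,k-1$. An orbit can enter $I$ from outside only through $A$. If $\tau_0=0$, all these sets are empty.

Suppose $\tau_0>0$. Invariance gives $\mu([0,x_k))=\mu([0,x_{k+1}))+\mu(R>k)$, so $\mu([0,x_k))=\rho_{k-1}$. Choose $l$ with $x_{l+1}<y_n\le x_l$. Then $l\sim k_n$ by (1), and $[0,x_{l+k})\subset I^{(k)}\subset[0,x_{l+k-1})$. Uniformly in $k\ge1$, it follows that
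$$\mu(I^{(k)})\sim b(k_n+k)^{-\sigma},\qquad\mu(A^{(k)})\sim\sigma b(k_n+k)^{-\sigma-1}.\tag{6}$$
In particular,
$$n\mu(A)\sim\kappa n^{-1/\sigma}.\tag{7}$$

The $1$-cylinders meeting $A^{(k)}$ lie in $\{R>l+k-1\}$, so their total length is at most $C\mu(A^{(k)})$. By (2) and (3) with $\ell=1$,
$$\|\mathsf T_m(1_{A^{(k)}}g)\|\le C\mu(A^{(k)})\|g\|\qquad(m,k\ge1).\tag{8}$$
Also, by (1),
$$\sum_{a\in\mathcal C_1,\ a\cap A\ne\emptyset}|a|R_a\le Cl^{-\sigma}\le C/n.\tag{9}$$

## 3. The return kernel of the target

Put $S=A\cup B$. This union is disjoint for large $n$, and $\mu(S)\le C/n$.

If $\zeta$ is not periodic, put $Q=0$. If $\zeta$ is periodic, let $a_*$ be the cylinder containing $\zeta$ with $R_{a_*}=p$, and put $Qg=1_BL_{a_*}(1_Bg)$.

In the periodic case $\psi_{a_*}$ is an increasing contraction fixing $\zeta$, so it maps $B$ into $B$. Hence $Q^kg=1_BL_{a_*}^kg$. The function $L_{a_*}^k1$ equals $q^k$ at $\zeta$, and its logarithm is Lipschitz uniformly in $k$. In both cases, uniformly in $k\geq1$,
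$$\|Q^k\|\le Cq^k,\qquad\mu(Q^k1_S)=q^k\mu(B)\,(1+O(1/n)).\tag{10}$$

The next lemma splits the kernel into periodic returns, a delayed rank-one term, and a small remainder.

**Lemma 4.** There are integers $d=d_n\ge0$ and numbers $\eta_n\ge\beta_n$ with $\eta_n\to0$ such that, for $m\geq1$ and $g\in BV(Y)$ vanishing off $S$,
$$1_S\mathsf T_mg=1_{\{p\mid m\}}Q^{m/p}g+u_{m-d}\,\mu(g)1_S+\mathcal E_mg,\qquad\sum_{m=1}^n\|\mathcal E_m\|\le C\eta_n .$$
If $\zeta\in\mathcal F$, then $d=\chi^{-1}\log n+O(1)$ and $\eta_n=\beta_n$. Otherwise $d=0$. For $\zeta$ in a set $\mathcal G$ of full measure, one can take $\eta_n=\beta_n+n^{-1}\log^3n$.

*Proof.* Let $J$ be $A$ or $B$, and apply (3) to $1_Jg$. Call the two sums in (3) the *short part* and the *long part*. By (4), the long part is
$$\sum_{a\in\mathcal C_\ell,\ a\cap J\ne\emptyset}\big[u_{m-R_a}\mu(1_{a\cap J}g)1_Y+E_{m-R_a}L_a(1_Jg)\big].$$
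Replace it by $u_{m-d}\mu(1_Jg)1_Y$. By (2), (4) and (5), the operator norms of the errors, summed over $m\le n$, are at most
$$C\sum_{a\in\mathcal C_\ell,\ a\cap J\ne\emptyset}|a|\,\big(|R_a-d|+n\beta_n\big).\tag{11}$$

*The set $A$.* Take $\ell=1$, so that the short part is empty. For any $d=O(\log n)$, (7) and (9) show that (11) is $O(\beta_n)$.

*The set $B$, when $\zeta\in\mathcal F$.* The $F$-orbit $O$ of $\zeta$ is finite and avoids $\frac12$. Each of its points is therefore interior, relative to $Y$, to a $1$-cylinder. Choose $\delta>0$ so that the sets $V(y)=Y\cap(y-\delta,y+\delta)$, for $y\in O\cup\{\frac12\}$, are disjoint, and so that $V(y)$ lies in one $1$-cylinder for each $y\in O$. For large $n$ we have $B\subset V(\zeta)$ and $A\subset V(\frac12)$.

Let $\ell$ be the first $j$ with $F^jB\not\subset V(F^j\zeta)$. It is finite because $F'\ge2$. Then $B$ lies in a single $\ell$-cylinder $a$, and $|F^\ell B|\ge\delta$. Bounded distortion gives $|a|\asymp|B|\asymp1/n$.

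Take $d=R_a$. Then (11) is $O(\beta_n)$. Moreover $e^{\chi d}\asymp(T^d)'(\zeta)\asymp n$, so $d=\chi^{-1}\log n+O(1)$.

The $j$-th term of the short part is supported in $F^jB\subset V(F^j\zeta)$. This set misses $S$ unless $F^j\zeta=\zeta$. On $S$, the short part thus equals $Q^{m/p}g$ if $p\mid m$ and $m<d$, and vanishes otherwise. The remaining powers of $Q$ go into the error, since in the periodic case
$$\sum_{kp\ge d}\|Q^k\|\le Cq^{d/p}=Ce^{-\chi d}\le C/n .$$

*The set $B$, when $\zeta$ has an infinite orbit.* Take $d=0$ and $\ell=\lceil\log_2n\rceil$. Fix an integer $K$ with $|A|,|B|\le K2^{-\ell}/3$ for all large $n$. Let $o_a$ be the fixed point of $\psi_a$, and define
$$\Gamma_{\ell,K}(\zeta)=\sum_{j=1}^{\ell}\sum_{a\in\mathcal C_j}|a|\,1\big\{\operatorname{dist}(\zeta,\{o_a,\psi_a(\tfrac12)\})\le K2^{-\ell}\big\}+\int_{Y\cap\{|x-\zeta|\le(K+1)2^{-\ell}\}}R_\ell\,dx .$$

A short term $1_SL_a(1_Bg)$ vanishes unless $\psi_a(x)\in B$ for some $x\in S$. If $x\in B$, then $|x-o_a|\le2|x-\psi_a(x)|\le2|B|$, so $|\zeta-o_a|\le3|B|$. If $x\in A$, then $|\zeta-\psi_a(\frac12)|\le|A|+|B|$. By (2), the short terms restricted to $S$ have total norm at most $C\Gamma_{\ell,K}(\zeta)$.

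The $\ell$-cylinders meeting $B$ lie within $(K+1)2^{-\ell}$ of $\zeta$. Hence (11) is at most $C(\Gamma_{\ell,K}(\zeta)+\beta_n)$. We may therefore take $\eta_n=\beta_n+\Gamma_{\ell,K}(\zeta)$.

We check that $\Gamma_{\ell,K}(\zeta)\to0$. For $1<r<1/\alpha$ we have $\|R_\ell\|_{L^r}\le C\ell$. By Hölder's inequality the integral is $O(\ell2^{-\ell(1-1/r)})$.

In the double sum, the contributing $j$-cylinders lie within $(K+1)2^{-j}$ of $\zeta$. So the $j$-th inner sum is at most $2(K+1)2^{-j}$. For fixed $j$ it tends to zero, because $\zeta$ differs from every $o_a$ and every $\psi_a(\frac12)$. Dominated convergence now applies.

Finally, Fubini's theorem gives $\int_Y\Gamma_{\ell,K}\,d\zeta\le C_K\ell2^{-\ell}$. Thus $\sum_\ell2^\ell\ell^{-3}\Gamma_{\ell,K}(\zeta)<\infty$ for almost every $\zeta$. Let $\mathcal G$ be the set of admissible points with infinite orbit for which this holds for every integer $K$. It has full measure, and on it $\Gamma_{\ell,K}(\zeta)=O(n^{-1}\log^3n)$. ∎

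## 4. A scalar equation and the proof of Theorem 1

Consider power series in $z_0,\dots,z_{n-1}$ with the Banach algebra norm
$$\Big\|\sum_\nu c_\nu z^\nu\Big\|=\sum_\nu|c_\nu|(3/2)^{|\nu|}.$$
For coefficients in $BV(Y)$, replace $|c_\nu|$ by $\|c_\nu\|$. Operators on $BV(Y)$ act coefficientwise, with the same norm bounds. Set $z_j=1$ for $j\notin[0,n)$.

For $0\le j<n$ define
$$v_j=(z_j-1)1_B-1_A,\qquad f_0=1,\qquad f_{j+1}=P((1+v_j)f_j),\qquad g_j=v_jf_j .$$
Put $G_j=\mu(f_j)$ and $\Delta_j=G_{j+1}-G_j=\mu(g_j)$. By duality,
$$G_n=\int_\Omega\prod_{j<n}z_j^{1_B\circ T^j}\,d\mu,\qquad\Omega:=\{x:T^jx\notin A\text{ for }0\le j<n\}.\tag{12}$$
Since $P1=1$, we have $f_j=1+\sum_{m=1}^jP^mg_{j-m}$. By induction, each $g_j$ is a polynomial whose coefficients lie in $BV(Y)$ and vanish off $S$.

With $c_m=u_{m-d}-1$, put
$$H_j=1+\sum_{m=1}^ju_{m-d}\Delta_{j-m}=G_j+\sum_{m=1}^jc_m\Delta_{j-m}.$$
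Also put
$$t_{j,k}=(z_j-1)\Big(\prod_{i=1}^{k-1}z_{j-ip}\Big)(z_{j-kp}-1),\qquad\omega_j=\mu(B)\Big(z_j-1+\sum_{k\ge1}q^kt_{j,k}\Big)-\mu(A).$$
Note that $t_{j,k}=0$ if $kp>j$. Since $q\le\frac12$, we have $q^k\|t_{j,k}\|\le C(3/4)^k$ and $\|\omega_j\|\le C/n$.

**Lemma 5.** For $0\le j<n$ we have $\|\Delta_j\|\le C/n$, and
$$\Delta_j=\omega_jH_j+r_j,\qquad\sum_{j<n}\|r_j\|\le C\eta_n .$$

*Proof.* Terms $g_j,w_j,\Sigma_j$ with negative index are taken to be zero. Lemma 4 gives $1_Sf_j=w_j+\Sigma_j$, where
$$w_j=H_j1_S+\sum_{m=1}^j\mathcal E_mg_{j-m},\qquad\Sigma_j=\sum_{k\ge1}Q^kg_{j-kp}.$$
Since $Qg_i=(z_i-1)Q(w_i+\Sigma_i)$,
$$\Sigma_j=Qg_{j-p}+Q\Sigma_{j-p}=(z_{j-p}-1)Qw_{j-p}+z_{j-p}Q\Sigma_{j-p}.$$
Iterating this identity and using $g_j=v_j(w_j+\Sigma_j)$ gives
$$g_j=v_jw_j+\sum_{1\le k\le j/p}t_{j,k}Q^kw_{j-kp}.\tag{13}$$

Let $\gamma_j=\max_{i\le j}\|g_i\|$. Since $\mu(S)\le C/n$, we have $\|\Delta_i\|\le C\gamma_i/n$. By (10) and (13),
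$$\gamma_j\le C\max_{i\le j}\|w_i\|\le C+\frac Cn\sum_{i<j}\gamma_i+C\eta_n\gamma_j .$$
For large $n$ the last term is absorbed into the left side. The discrete Gronwall inequality then gives $\gamma_j\le C$ for $j<n$. Hence
$$\|\Delta_j\|\le C/n,\qquad\|H_j\|\le C,\qquad\|w_j-H_j1_S\|\le C\eta_n .$$

Now integrate (13). All its terms vanish off $S$, so (10) yields
$$\Delta_j=\mu(v_j)H_j+\mu(B)\sum_{1\le k\le j/p}q^kt_{j,k}H_{j-kp}+O(\eta_n/n).$$

The sequence $H_j-1$ is the convolution of $(\Delta_i)$ with $(u_{m-d}1_{\{m\ge1\}})$. The first sequence has $\sum_{i<n}\|\Delta_i\|\le C$, and the second has total variation at most $C$. Therefore $\sum_{0<j<n}\|H_j-H_{j-1}\|\le C$, and so
$$\sum_{kp\le j<n}\|H_{j-kp}-H_j\|\le Ckp .$$
Replacing $H_{j-kp}$ by $H_j$ thus costs at most $\frac Cn\sum_kk(3/4)^k\le C/n$ after summing over $j$. ∎

**Proof of Theorem 1.** Put $\delta_n=\frac1n\big(d+\sum_{m=0}^n\rho_m\big)$. Then
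$$\sum_{m=1}^n|c_m|\le n\delta_n,\qquad\delta_n=O(n^{-\sigma}+n^{-1}\log n).\tag{14}$$
Lemma 5 gives $\|G_j\|\le C$ and $\|H_j-G_j\|\le C\delta_n$. Since $\|e^{\omega_j}-1-\omega_j\|\le Cn^{-2}$,
$$\sum_{j<n}\|G_{j+1}-e^{\omega_j}G_j\|\le C(\eta_n+\delta_n).$$
As $G_0=1$ and $\sum_j\|\omega_j\|\le C$, telescoping yields
$$\Big\|G_n-\exp\sum_{j<n}\omega_j\Big\|\le C(\eta_n+\delta_n).\tag{15}$$

To identify the exponential, put $Z_0=0$ and
$$Z_k=\sum_{i\in\mathbb Z}\big(z_iz_{i+p}\cdots z_{i+(k-1)p}-1\big),$$
which is a finite sum. Expanding the two outer factors of $t_{j,k}$ gives $\sum_jt_{j,k}=Z_{k+1}-2Z_k+Z_{k-1}$. Hence
$$n\mu(A)+\sum_{j<n}\omega_j=\mu(B)(1-q)^2\sum_{k\ge1}q^{k-1}Z_k.\tag{16}$$
The exponential of the right side is exactly the generating function of $\Xi_n$.

On $\Omega\setminus I$ the orbit does not visit $I$ before time $n$, so $\xi_n=(1_B\circ T^j)_{j<n}$ there. The complement of this set has measure at most $n\mu(A)+\mu(I)$. Our norm dominates the $\ell^1$ norm of the coefficients. Thus (12), (15) and (16) give
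$$D_n\le C\big(\eta_n+\delta_n+n\mu(A)\big)\to0.\tag{17}$$
∎

Let $N^B=\sum_{j<n}1_B\circ T^j$. The bound $\|G_n\|\le C$, applied with $I=\emptyset$, also gives
$$\int(3/2)^{N^B}d\mu\le C.\tag{18}$$

## 5. Proof of Theorem 2

### 5.1 Second-order expansion

Set $z_0=\dots=z_{n-1}=z$, a complex number with $|z|\le3/2$. This evaluation is multiplicative and does not increase norms, so the estimates of §4 hold uniformly in $z$.

Put $\lambda=s(z)-n\mu(A)$. Summing the geometric series in $\omega_j$ gives
$$\omega_j=\frac\lambda n+O\big(n^{-2}+n^{-1}(3/4)^{j/p}\big).\tag{19}$$
After changing the $r_j$, Lemma 5 becomes
$$\Delta_j=\frac\lambda n\Big(G_j+\sum_{m=1}^jc_m\Delta_{j-m}\Big)+r_j,\qquad\sum_{j<n}|r_j|\le C\eta_n.\tag{20}$$
With $\vartheta=1+\lambda/n$, this gives
$$G_j=\vartheta^j+\sum_{i<j}\vartheta^{j-1-i}\Big(\frac\lambda n\sum_{m=1}^ic_m\Delta_{i-m}+r_i\Big).\tag{21}$$
Hence $G_j=\vartheta^j+O(\delta_n+\eta_n)$ for $j\le n$. Inserting this in (20),
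$$\sum_{j<n}\Big|\Delta_j-\frac\lambda n\vartheta^j\Big|\le C(\delta_n+\eta_n).$$

In (21) with $j=n$, replace $\Delta_{i-m}$ by $\frac\lambda n\vartheta^{i-m}$. By (14), the error is $O(\delta_n(\delta_n+\eta_n))$. This is $O(\eta_n)$, because $\delta_n^2=O(\beta_n)$. Each $m$ occurs for $n-m$ values of $i$, and $\vartheta^j=e^{\lambda j/n}+O(1/n)$. Therefore
$$G_n=e^\lambda+\frac{\lambda^2}n\sum_{m\ge1}c_m\Phi(m/n)+O(\eta_n),\qquad\Phi(t):=(1-t)_+\,e^{\lambda(1-t)} .$$

Recall that $c_m=-1$ for $m<d$ and $c_m=\rho_{m-d}$ for $m\ge d$. The function $\Phi$ is Lipschitz on $[0,\infty)$, uniformly in $n$ and $z$. Thus
$$\sum_{m\ge1}c_m\Phi(m/n)=-d\,e^\lambda+\sum_{m\ge1}\rho_m\Phi(m/n)+O(1+d\delta_n),$$
and $d\delta_n\to0$. We have proved that, uniformly for $|z|\le3/2$,
$$G_n(z)=e^\lambda+\frac{\lambda^2}{n}\Big[\sum_{m=1}^n\rho_m\Big(1-\frac mn\Big)e^{\lambda(1-m/n)}-d\,e^\lambda\Big]+O(\eta_n).\tag{22}$$

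In each of the four cases, Lemma 4 gives $\eta_n=o(\varepsilon_n)$. We evaluate the other terms using (1) and (7).

- **Case (a).** Here $\sigma>1$, so $\sum\rho_m<\infty$ and the bracket is $O(\log n)$. The main correction comes from $e^\lambda=e^s(1-\kappa\varepsilon_n+o(\varepsilon_n))$.
- **Case (b).** Here $\sigma=1$, $b=h(\frac12)$ and $\lambda=s+O(1/n)$. The bracket is $(b-\chi^{-1})e^s\log n+o(\log n)$.
- **Case (c).** Here $\sigma<1$ and $\lambda=s+o(1/n)$. The bracket divided by $n^{1-\sigma}$ converges, as a Riemann sum, to $b\int_0^1t^{-\sigma}(1-t)e^{s(1-t)}dt$.
- **Case (d).** Here $\lambda=s$, and the bracket is $-\chi^{-1}e^s\log n+O(1)$.

In all cases, $G_n=e^s+\varepsilon_n\Psi+o(\varepsilon_n)$ uniformly on $|z|\le3/2$.

By (12), the $k$-th coefficient of $G_n(z)$ is $\mu(\Omega\cap\{N^B=k\})$. Moreover $N_n=N^B$ on $\Omega\setminus I$, and $\mu(I)=O(1/n)$. Cauchy's estimates on $|z|=3/2$ give
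$$\sum_{k\ge0}\big|\mu(\Omega\cap\{N_n=k\})-\mathbb P(N=k)-\varepsilon_n\Psi_k\big|=o(\varepsilon_n).\tag{23}$$

### 5.2 The law of the count

In cases (b), (c) and (d), $\mu(\Omega^c)\le n\mu(A)=O(1/n)$. So (23) gives both the expansion in assertion 1 and assertion 2.

In case (a), fix $k$. A visit to $A^{(k+1)}$ at a time $i\le n-k-2$ forces $N_n>k$. By (6) and (7),
$$\mu(\Omega^c\cap\{N_n\le k\})\le(k+1)\mu(A)+n\mu(A\setminus A^{(k+1)})=o(\varepsilon_n).$$
With (23), this proves the expansion in assertion 1. Here $\Psi_k=-\kappa\,\mathbb P(N=k)$, and
$$d_{TV}(N_n,N)=\sum_k\big(\mathbb P(N=k)-\mu(N_n=k)\big)_+ .$$
Since $\mu(N_n=k)\ge\mu(\Omega\cap\{N_n=k\})$, (23) bounds this sum above by $(\kappa+o(1))\varepsilon_n$. Fatou's lemma and the expansion for fixed $k$ give the matching lower bound.

### 5.3 The sign of $\Psi_0$

Since $s(0)=-(1-q)\tau_1\ne0$, the sign is evident except in case (b). There $T'\le5/2<e$, so $\chi^{-1}>1$. It suffices to show $h(\frac12)\le1$. We use an invariant cone, in the style of [16].

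On $(0,\frac12)$ we have $T'>0$, $T''>0$ and $T'''<0$. Hence $\phi'>0$, $\phi''<0$, and
$$\phi'''=\frac{3(T'')^2-T'T'''}{(T')^5}\circ\phi>0 .$$
Consider the cone of nonnegative, nonincreasing, convex functions on $(0,1]$. It contains $\phi'$. It is closed under products, and under precomposition with $\phi$ and with $x\mapsto(1+x)/2$. It is therefore preserved by the Lebesgue transfer operator
$$\hat Pf(x)=\phi'(x)f(\phi(x))+\tfrac12f\big(\tfrac{1+x}2\big).$$
By the mean ergodic theorem, the Cesàro averages of $\hat P^j1$ converge to $h$ in $L^1$. So $h$ is convex, and Jensen's inequality gives $h(\frac12)\le\int_0^1h\,dx=1$.

### 5.4 The whole sequence

The upper bound $D_n=O(\varepsilon_n)$ follows from (17), (14), (7) and Lemma 4. For the lower bound, (16) and (19) at $z=0$ give $\mathbb P(\Xi_n=0)=\mathbb P(N=0)+O(1/n)$. Hence
$$D_n\ge|\mu(N_n=0)-\mathbb P(\Xi_n=0)|=(|\Psi_0|+o(1))\,\varepsilon_n,$$
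and $\Psi_0\neq0$. This proves assertion 3.

Finally, take $\zeta\in\mathcal G$ with the parameters of (b) or (d). Then $\eta_n+\delta_n+n\mu(A)=O(n^{-1}\log^3n)$. So (17) gives the stated bound for $D_n$. The bound for $d_{TV}(N_n,N)$ follows from (22) and Cauchy's estimates as above. ∎

## 6. Proof of Theorem 3

A *sojourn* is a maximal run of consecutive times in $[0,n)$ at which the orbit lies in $I$. For $1\le k\le n$, the number of sojourns of length at least $k$ is
$$\nu_k=1_{I^{(k)}}+\sum_{i=0}^{n-1-k}1_{A^{(k)}}\circ T^i .$$
By (6), uniformly in $1\le k\le n$,
$$\mu(\nu_k)=\mu(I^{(k)})+(n-k)\mu(A^{(k)})\sim\Theta_n(k).\tag{24}$$

**Several sojourns are unlikely.** Let $0\le i_1<\dots<i_r$ and $l_1,\dots,l_r\ge1$, and put $E=\bigcap_{t=1}^rT^{-i_t}A^{(l_t)}$. Repeated use of (8) gives
$$\mu(E)\le C^r\prod_t\mu(A^{(l_t)}).$$
Since $T^{-1}I^{(l)}=A^{(l)}\sqcup I^{(l+1)}$, invariance gives
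$$\mu(I^{(l)}\cap E)=\sum_{m\ge1}\mu(A^{(l+m-1)}\cap T^{-m}E),\qquad\mu(I^{(l)})=\sum_{m\ge1}\mu(A^{(l+m-1)}).$$
Applying the previous bound to each term,
$$\mu(I^{(l)}\cap E)\le C^{r+1}\mu(I^{(l)})\prod_t\mu(A^{(l_t)}).$$

Put $\bar\nu=\mu(\nu_1)=O(n^{-1}+n^{-1/\sigma})$. Sum these bounds over ordered pairs of distinct sojourns, and over sets of $M+1$ sojourns. This gives
$$\mu\big(\nu_k(\nu_1-1)\big)\le C\bar\nu\,\mu(\nu_k),\qquad\mu(\nu_1>M)\le C_M\bar\nu^{M+1}.\tag{25}$$

**Lower bound.** We have $1_{\{N_n\ge k\}}\ge1_{\{\nu_k\ge1\}}\ge\nu_k-\nu_k(\nu_1-1)$. By (24) and (25),
$$\mu(N_n\ge k)\ge(1-o(1))\Theta_n(k),$$
uniformly in $k$.

**Upper bound.** The function $\Theta_n$ is decreasing on $[0,n]$. Since $k_n+t+\sigma(n-t)\ge\min(1,\sigma)n$, we have $|(\log\Theta_n)'(t)|\le C/t$ on $(0,n]$. Thus
$$\Theta_n(xk)\le x^{-C}\Theta_n(k)\qquad(0<x\le1).\tag{26}$$

Also, $\Theta_n(k)\ge b(k_n+n)^{-\sigma}$, which is at least a fixed negative power of $n$. By (25) we can fix $M$ with $\mu(\nu_1>M)=o(\Theta_n(k))$ uniformly in $k$. Fix $\epsilon\in(0,\frac12)$. By (18), uniformly for $\log^2n\le k\le n$,
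$$\mu(N^B>\epsilon k)\le C(2/3)^{\epsilon\log^2n}=o(\Theta_n(k)).$$

Suppose that $N_n\ge k$, $N^B\le\epsilon k$ and $\nu_1\le M$. Then the orbit spends at least $(1-\epsilon)k$ steps in $I$. If there is only one sojourn, it has length at least $k'=\lceil(1-\epsilon)k\rceil$. Otherwise there are at least two, and one has length at least $k''=\lceil k/(2M)\rceil$. By (24), (25) and (26),
$$\mu(N_n\ge k)\le\mu(\nu_{k'})+C\bar\nu\,\mu(\nu_{k''})+o(\Theta_n(k))\le\big((1-\epsilon)^{-C}+o(1)\big)\Theta_n(k).$$
Letting $\epsilon\to0$ proves the uniform asymptotic formula.

**Total mass.** We have
$$\Theta_n(t)=-\frac d{dt}\big[b(n-t)(k_n+t)^{-\sigma}\big],$$
so $\int_0^n\Theta_n(t)\,dt=bnk_n^{-\sigma}=\tau_0$. Since $\Theta_n$ is decreasing and $\Theta_n(0)\log^2n\to0$, it follows that $\sum_{\log^2n\le k\le n}\Theta_n(k)\to\tau_0$. ∎

## 7. Two remarks on optimality

**No rate holds for all centres.** Let $B_n$ be the ball in $Y$ centred at $\zeta$ with measure $\tau_1/n$. Let $\epsilon_n\to0$ be any positive sequence. For fixed $n$, $\mu(N_n=0)$ is continuous in $\zeta$. So for each $M$, the set of $\zeta$ such that
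$$\mu(N_n=0)-e^{-\tau_1}>M\epsilon_n\quad\text{for some }n\ge M$$
is open. By Theorem 1 it contains every periodic point of $Y$, and these points are dense. By Baire's theorem, a residual set of admissible non-periodic centres satisfies $\limsup_n d_{TV}(N_n,N)/\epsilon_n=\infty$.

**Another compound Poisson law does not improve case (c) when $\zeta$ is not periodic.** Here $s=\tau_1(z-1)$. The coefficient of $z^3$ in the logarithm of a generating function is a smooth function of the first four probabilities, near the law of $N$. It is nonnegative for every compound Poisson law on the nonnegative integers. For $N_n$, Theorem 2 shows that it equals $\varepsilon_n(c_*+o(1))$, where $c_*$ is the coefficient of $z^3$ in
$$b\tau_1^2(1-z)^2\int_0^1t^{-\sigma}(1-t)e^{\tau_1t(1-z)}dt .$$
The coefficients of this function strictly alternate in sign, so $c_*<0$. The total variation distance from $N_n$ to the set of all such compound Poisson laws is therefore of exact order $n^{-(1-\alpha)/\alpha}$.
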